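\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\Sync}{\mathit{Sync}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\Adj}{\mathit{Adj}}
\newcommand{\csum}{\mathsf{sum}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\seg}[2]{\langle #1,#2\rangle}

\newcommand{\defproblem}[3]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\vspace{2mm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
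\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\title{Distinct subarrays, common subarrays and covers\\ of 2D-strings in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{substring complexity} of a 2D-string is the table that gives, for every height $h$ and width $w$, the number of its distinct $h\times w$ subarrays. It determines the repetitiveness measure $\delta$ of Carfagna et al.\ (2025), who pointed out that no linear-time algorithm for $\delta$ is known in two dimensions. For an array with $N$ cells, suffix trees give the table in $\cO(N^{3/2})$ time, and Giancarlo (\emph{WADS}, 1993) proved that suffix-tree-like representations of all rectangular subarrays can require that much space. We compute the whole table, and hence $\delta$, deterministically in $\cO(N\log^2N)$ time and $\cO(N)$ space. Within the same bounds we find a largest common rectangular subarray of two 2D-strings, a problem that goes back at least to Darling and Waterman (\emph{Advances in Mathematics}, 1985).

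A \emph{2D-cover} of an array is a subarray whose occurrences together contain every cell. The fastest known algorithm for listing all 2D-covers, by Charalampopoulos et al.\ (\emph{CPM}, 2021), takes $N^{4/3}\log^{\cO(1)}N$ time. We list them in $\cO(N\log^2N)$ time.

Both algorithms develop the idea behind the $\cO(N\log^2N)$ bound on the number of 2D-runs (Charalampopoulos et al., \emph{ESA}, 2020): a rectangle is anchored in one of the two strips of power-of-two height that cover it. We extend this from doubly periodic rectangles to arbitrary ones.
\end{abstract}

\section{Introduction}
Comparing the substrings of a text with one another is among the oldest tasks in string processing. The suffix tree~\cite{Weiner,Farach} represents all of them in linear space. It yields, in linear time, a longest repeated substring, a longest common substring of two texts, and the number $d(w)$ of distinct substrings of each length $w$. The last of these defines $\delta=\max_w d(w)/w$, which is now a standard measure of repetitiveness~\cite{RRRS,KNP}.

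Covers describe another kind of regularity. A substring is a cover if each position of the text lies in one of its occurrences. The shortest cover~\cite{AFI}, and in fact all covers~\cite{MS}, can be found in linear time.

In two dimensions these problems are well understood as long as only \emph{square} subarrays are considered. Giancarlo~\cite{Gia95} generalized the suffix tree to square subarrays, Carfagna and Manzini~\cite{CM} computed the corresponding variant of $\delta$ in linear time, and Crochemore et al.~\cite{CIK} did the same for square covers. Rectangles are harder. For an $n\times n$ array, a tree that represents all subarrays in the manner of a suffix tree may need $\Omega(n^3)$ nodes~\cite{Gia93}. Gawrychowski and G\'orkiewicz~\cite{GG} recently bypassed this bound for indexing, where a single pattern is given in each query. Our problems concern all subarrays at once.

The \emph{substring complexity} $d_A(h,w)$ of an array $A$ is the number of its distinct $h\times w$ subarrays; see Figure~\ref{fig:example}. Carfagna et al.~\cite{CMRSU} defined $\delta(A)=\max_{h,w}d_A(h,w)/(hw)$ and showed that it can be polynomially larger than its square variant. They noted that no linear-time algorithm for it is known, and that enumerating the subarrays takes polynomial time. A related problem is to find a \emph{largest common subarray} of two arrays, studied by Darling and Waterman~\cite{DW} as matching rectangles with shifts. On inputs with $N$ cells, both problems can be solved in $\cO(N^{3/2})$ time by building one suffix tree for each value of the shorter side. We know of no better published bound for either.

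A \emph{2D-cover} of $A$ is an array $C$ such that each cell of $A$ lies in an occurrence of $C$. Charalampopoulos et al.~\cite{Covers} found a 2D-cover of minimum area in $\cO(N)$ time and all aperiodic 2D-covers in $\cO(N\log N)$ time. For all 2D-covers they obtained $N^{4/3}\log^{\cO(1)}N$, using a dynamic version of Klee's measure problem. This is still the bound quoted in recent work~\cite{BMY}.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \x/\c in {1/a,2/b,3/a,4/b,5/a,6/a,7/b,8/a}{
  \node at (\x,3) {$\c$}; \node at (\x,2) {$b$}; \node at (\x,1) {$\c$};}
\draw (0.2,0.2) rectangle (8.8,3.8);
\draw[blue,thick] (0.55,0.55) rectangle (3.45,3.45);
\draw[brown,thick] (2.55,0.42) rectangle (5.42,3.58);
\draw[blue,thick] (5.58,0.55) rectangle (8.45,3.45);
\end{tikzpicture}
\caption{An array $A$ with $d_A(2,2)=6$ and $d_A(2,3)=8$. The occurrences of a $3\times3$ cover are marked.}
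\label{fig:example}
\end{figure}

\paragraph{Our Results:}
\begin{itemize}
\item We compute all values $d_A(h,w)$, and thus $\delta(A)$, in $\cO(N\log^2N)$ time. For an $n\times n$ array this replaces $\cO(n^3)$ by $\cO(n^2\log^2n)$ \textbf{(Section~\ref{sec:count})}.
\item In the same time we find a largest common subarray of two arrays and a largest repeated subarray of one array \textbf{(Section~\ref{sec:count})}.
\item We list all 2D-covers in $\cO(N\log^2N)$ time, which improves on~\cite{Covers} by a polynomial factor \textbf{(Section~\ref{sec:covers})}.
\item As a side result, we show that in three dimensions computing the substring complexity in $\cO(N^{6/5-\varepsilon})$ time would yield subcubic triangle detection \textbf{(Appendix~\ref{app:3d})}.
\end{itemize}
The algorithms are deterministic, use $\cO(N)$ words of space, and are optimal up to the factor $\log^2N$.

Our starting point is the bound on 2D-runs by Charalampopoulos, Radoszewski, Rytter, Wale\'n and Zuba~\cite{Source}. Using a lemma of Amir et al.~\cite{Amir}, they charge each 2D-run to a one-dimensional run in its top or bottom strip of power-of-two height. They then sum a one-dimensional bound over these few strips. We charge an arbitrary subarray in the same way, to a synchronizing position~\cite{KK19} of one of the two strips. Subarrays that cannot be charged have an arithmetic description and are counted directly (Section~\ref{sec:anchors}).

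Several other ingredients have earlier sources. Gawrychowski and G\'orkiewicz~\cite{GG} already reduce to the case $w\ge h$, keep $\cO(N/h)$ objects for height $h$, and compare strips through two strips of power-of-two height. Their objects are evenly spaced cuts, which do not depend on the content and so do not identify equal subarrays. Splitting substrings into pairs at anchors is a known method for the longest common substring problem~\cite{LongLCF,CKPR}. Periodic fragments were grouped by Lyndon roots in~\cite{Extract}, and by the relative shifts of several periodic rows in~\cite{MarcusSokol}.

\section{Preliminaries}\label{sec:prelim}
We use the word RAM with words of $\Omega(\log N)$ bits. Letters are integers bounded by $N^{\cO(1)}$.

\paragraph{1D-Strings.}
We write $[a,b]=\{a,a+1,\ldots,b\}$. A \emph{fragment} of a string $S$ is $S[i\dd j]=S[i]\cdots S[j]$. The length of the longest common prefix of $X$ and $Y$ is $\lcp(X,Y)$. An integer $p\ge1$ is a \emph{period} of $S$ if $S[i]=S[i+p]$ whenever both sides are defined. The least period is $\per(S)$, and $S$ is \emph{periodic} if $2\,\per(S)\le|S|$.

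\begin{lemma}[Periodicity Lemma~\cite{FW}]\label{lem:FW}
A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\end{lemma}

For a string $U$ and $i\in\mathbb Z$, let $U^\infty[i]=U[1+(i\bmod|U|)]$. Let $S$ be periodic and $p=\per(S)$. The $p$ rotations of $S[1\dd p]$ are distinct, and the lexicographically least one, $U$, is the \emph{(Lyndon) root} of $S$. There is a unique $\alpha\in[0,p-1]$ with $S=U^\infty[\alpha\dd\alpha+|S|-1]$; we call it the \emph{offset} of $S$.

\begin{lemma}\label{lem:inherit}
If $Y$ is a fragment of $X$ and $|Y|\ge2\,\per(X)$, then $X$ and $Y$ have the same least period and the same root.
\end{lemma}
\begin{proof}
Let $p=\per(X)$ and $p'=\per(Y)\le p$. By Lemma~\ref{lem:FW}, $p'$ divides $p$, so $Y[1\dd p]$ is a power of $Y[1\dd p']$. As $X$ is a fragment of a power of $Y[1\dd p]$, it has period $p'$. Hence $p'=p$, and $Y[1\dd p]$ is a rotation of $X[1\dd p]$.
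\end{proof}

A \emph{run} is a periodic fragment that is maximal among fragments with its least period. Each periodic fragment extends to exactly one run with the same least period. We rely on two facts.

\begin{fact}\label{fct:tools}
For a string $T$ of length at most $N$, each of the following can be constructed deterministically in $\cO(N)$ time.
\begin{enumerate}
\item[(a)] A structure that returns the $\lcp$ of two fragments of $T$, or of their reversals, in $\cO(1)$ time~\cite{Farach,BF}.
\item[(b)] All runs of $T$, each with its least period and an occurrence of its root inside it~\cite{KK99,Extract}.
\item[(c)] A structure that, given fragments $X,Y$ of $T$ with $|Y|<2|X|$, returns in $\cO(1)$ time the starting positions of all occurrences of $X$ in $Y$, as one arithmetic progression~\cite{IPM}.
\end{enumerate}
\end{fact}

\begin{fact}[Synchronizing sets, Kempa and Kociumaka~\cite{KK19}]\label{fct:sync}
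Given a string $T$ of length at most $N$ and an integer $1\le\tau\le|T|/2$, one can deterministically compute in $\cO(N)$ time a set $\Sync\subseteq[1,|T|-2\tau+1]$ of size $\cO(|T|/\tau)$ such that:
\begin{enumerate}
\item[(a)] if $T[i\dd i+2\tau-1]=T[j\dd j+2\tau-1]$, then $i\in\Sync$ if and only if $j\in\Sync$;
\item[(b)] for $i\in[1,|T|-3\tau+2]$, we have $\Sync\cap[i,i+\tau-1]=\emptyset$ if and only if $\per(T[i\dd i+3\tau-2])\le\tau/3$.
\end{enumerate}
\end{fact}

\paragraph{2D-Strings.}
A 2D-string is a rectangular array of letters, and a \emph{subarray} is its restriction to an interval of rows and an interval of columns. It is convenient to take as input a family $\A$ of arrays with $N$ cells in total. Let $d_\A(h,w)$ be the number of distinct $h\times w$ arrays that occur in at least one member of $\A$. At most $N$ of these values are non-zero, since an $m\times n$ member has subarrays of only $mn$ different dimensions. The table of non-zero values is the \emph{substring complexity} of $\A$.

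A \emph{strip} of height $h$ consists of $h$ consecutive full rows of a member of $\A$. We read it as a string whose letters are columns, so $h\times w$ subarrays are the length-$w$ fragments of strips of height $h$. A strip is \emph{wide} if its length is at least its height. An $m\times n$ member has wide strips of height $h$ only if $m,n\ge h$, and then both $m$ and $n$ are at most $mn/h$. This gives the following.

\begin{observation}\label{obs:wide}
There are at most $N/h$ wide strips of height $h$, and each has length at most $N/h$. There are none if $h>\sqrt N$.
\end{observation}

A strip of height $2^k$ is a \emph{basic strip} of \emph{level} $k$. We replace the columns of all basic strips of level $k$ by identifiers from $[1,N]$, so that exactly the equal columns get equal identifiers. As in~\cite{KMR}, the identifiers of level $k$ are obtained in $\cO(N)$ time by radix sorting pairs of identifiers of level $k-1$. Let $T_k$ be the concatenation of all basic strips of level $k$; then $|T_k|\le N$. \emph{Preprocessing level $k$} means computing $T_k$ and applying Fact~\ref{fct:tools} to it.

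Let $2^k\le h<2^{k+1}$. For a strip $S$ of height $h$, let $S\up$ and $S\dn$ be the basic strips formed by its first and its last $2^k$ rows. Together they contain all rows of $S$, so we identify the letter $S[j]$ with the pair $(S\up[j],S\dn[j])$. We use the same notation for fragments. For fragments $F,F'$ of strips of height $h$,
\[\lcp(F,F')=\min\bigl(\lcp(F\up,{F'}\up),\ \lcp(F\dn,{F'}\dn)\bigr),\]
and likewise for their reversals (cf.~\cite{GG}). After preprocessing level $k$, we can therefore compute these values, and compare such strings lexicographically, in $\cO(1)$ time.

The following folklore method treats one height. Applied to every $h\le\sqrt N$, in $\A$ and in its transpose, it gives the $\cO(N^{3/2})$ bound mentioned in the introduction.

\begin{lemma}\label{lem:one}
Given $T_k$ for $k=\lfloor\log h\rfloor$, the values $d_\A(h,w)$ for all $w$ can be computed in $\cO(N)$ time.
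\end{lemma}
\begin{proof}
The strips of height $h$ have total length at most $N$. Build their generalized suffix tree~\cite{Farach}. Each edge, with end markers ignored, contributes one distinct substring to each length in an interval. These contributions are added up using prefix sums.
\end{proof}

\section{Anchors in Strips of Arbitrary Height}\label{sec:anchors}
Fix a height $h\ge4$ for which a wide strip exists. In this section, \emph{strip} means a wide strip of height $h$, unless it is called basic. Set
\[k=\lfloor\log h\rfloor,\qquad \tau=2^{k-2},\qquad\text{so that}\quad 4\tau\le h<8\tau .\]
Since $\tau$ depends only on $k$, we can add the following two steps to the preprocessing of level $k$.

First, we apply Fact~\ref{fct:sync} to $T_k$ and $\tau$. For each basic strip $H$ we store the sorted list $\Sync(H)$ of those $j\in[1,|H|-2\tau+1]$ that correspond to synchronizing positions of $T_k$.

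Second, for each run of $T_k$ with least period at most $\tau/3$, we store a pointer to the run at the start of each of its length-$\tau$ fragments. By Lemma~\ref{lem:inherit}, such a fragment has the same least period as the run, so no position receives two pointers. Thus both steps take $\cO(N)$ time.

The \emph{anchors} of a strip $S$ are the elements of $\Sync(S\up)\cup\Sync(S\dn)$; see Figure~\ref{fig:anchors}. A fragment $S[i\dd j]$ \emph{holds} an anchor $a$ of $S$ if $i\le a$ and $a+2\tau-1\le j$. A fragment is \emph{anchored} if it holds an anchor, and \emph{free} otherwise.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=0.5]
\fill[black!10] (4,0) rectangle (13,4);
\draw[blue,thick] (0,1.3) rectangle (18,4);
\draw[brown,thick] (0.08,0) rectangle (17.92,2.7);
\node[blue,left] at (0,3.3) {$S\up$};
\node[brown,left] at (0,0.7) {$S\dn$};
\foreach \x in {1.5,8,15}{\fill[blue] (\x,3.35) circle (0.15); \draw[dotted] (\x,4)--(\x,-0.4);}
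\foreach \x in {3,6,11}{\fill[brown] (\x,0.65) circle (0.15); \draw[dotted] (\x,4)--(\x,-0.4);}
\node at (3,-0.9) {$a^-$}; \node at (6,-1) {$a$};
\end{tikzpicture}
\caption{A strip inherits anchors from two basic strips. The shaded fragment is charged to the first anchor $a$ that it holds.}
\label{fig:anchors}
\end{figure}

\begin{lemma}\label{lem:anchors}
The strips have $\cO(N/h)$ anchors in total, and these can be listed in $\cO(N/h)$ time. Equal fragments hold anchors at the same relative positions.
\end{lemma}
\begin{proof}
As $h$ is fixed, a basic strip is $S\up$ for at most one strip $S$, and $S\dn$ for at most one. So there are at most $2|\Sync|=\cO(N/h)$ anchors. We list them by merging two sorted lists for each of the at most $N/h$ strips. If $F=F'$, then $F\up={F'}\up$ and $F\dn={F'}\dn$, and the last statement follows from Fact~\ref{fct:sync}(a).
\end{proof}

In particular, being anchored or free depends only on the content of a fragment. We may thus speak of \emph{anchored strings} and \emph{free strings}; by definition, they occur in some strip.

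\begin{lemma}\label{lem:free}
If $F$ is free and $|F|\ge h$, then $\per(F\up)\le\tau/3$ and $\per(F\dn)\le\tau/3$.
\end{lemma}
\begin{proof}
Consider a window of length $3\tau-1$ in $F\up$. A synchronizing position among its first $\tau$ positions would be an anchor held by $F$. Hence, by Fact~\ref{fct:sync}(b), the least period of the window is at most $\tau/3$. Two consecutive windows share $3\tau-2\ge\tau$ letters, so by Lemma~\ref{lem:inherit} their least periods are equal. This common value is smaller than the length of a window, and so it is a period of $F\up$. The same argument applies to $F\dn$.
\end{proof}

\begin{remark}
For a 2D-run, vertical periodicity forces the top and bottom strips to have the same period, and the anchoring in~\cite{Amir,Source} relies on this. A free string need not even be periodic. For example, its first and last rows may have coprime periods $p,q$ close to $\tau/3$, with all other rows constant. Then the columns repeat with period $pq$, which may far exceed the length of the string. The next definition takes care of this.
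\end{remark}

Let $F$ be free with $|F|\ge h$. Let $U,V$ be the roots and $\alpha,\beta$ the offsets of $F\up,F\dn$, respectively. Put
\[p=|U|,\qquad q=|V|,\qquad \pi=\operatorname{lcm}(p,q),\qquad \gamma=(\beta-\alpha)\bmod\gcd(p,q).\]
By the Chinese Remainder Theorem, exactly one $s\in[0,\pi-1]$ satisfies
\[s\equiv\alpha\pmod p\qquad\text{and}\qquad s+\gamma\equiv\beta\pmod q.\]
We call $(U,V,\gamma)$ the \emph{type} of $F$ and $s$ its \emph{phase}. Note that $\pi$ depends only on the type, and that $\pi\le\tau^2\le N$.

\begin{lemma}\label{lem:type}
Free fragments of length at least $h$ have the following properties.
\begin{enumerate}
\item[(a)] Two of them are equal if and only if they have the same type, phase and length.
\item[(b)] If $F$ has phase $s$, then each fragment $F[i+1\dd i+w]$ with $w\ge h$ has the type of $F$ and phase $(s+i)\bmod\pi$.
\item[(c)] The type and phase of a fragment can be computed in $\cO(\log N)$ time, and two types can be compared in $\cO(1)$ time.
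\end{enumerate}
\end{lemma}
\begin{proof}
(a) The type and phase are defined in terms of the content. Conversely, they determine the content, since $F[j]=(U^\infty[s+j-1],\,V^\infty[s+\gamma+j-1])$.

(b) The shorter fragment is free, and it has the same roots by Lemmas~\ref{lem:inherit} and~\ref{lem:free}. Its offsets are $(\alpha+i)\bmod p$ and $(\beta+i)\bmod q$. Hence $\gamma$ is unchanged, and $s+i$ satisfies the two congruences.

(c) The pointer stored at the start of $F\up$ gives the run that extends $F\up$. From it we read $p$ and an occurrence of $U$ in the run, and obtain $\alpha$ by a subtraction modulo $p$. We treat $F\dn$ in the same way, and find $\gamma$ and $s$ with the extended Euclidean algorithm. Roots are represented as fragments of $T_k$, so they can be compared using Fact~\ref{fct:tools}(a).
\end{proof}

\section{Algorithm for Counting Distinct Subarrays}\label{sec:count}
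We count anchored and free strings separately. The counts are kept as polynomials in a variable $x$, in which the coefficient of $x^w$ counts objects of length $w$. Let $\seg ab=x^a+\cdots+x^b$, with $\seg{a}{a-1}=0$.

Call a polynomial $f$ \emph{simple} if $(1-x)^2f$ has at most four terms; we represent $f$ by these terms. For example, $\seg ab\seg ce$ is simple, because $(1-x)\seg ab=x^a-x^{b+1}$. To sum simple polynomials, we add their representations into an array and take prefix sums twice.

\begin{observation}\label{obs:simple}
A signed sum of $r$ simple polynomials of degree at most $L$, supplied one at a time, can be expanded in $\cO(r+L)$ time and $\cO(L)$ space.
\end{observation}

Anchored strings lead to the following problem.

\defproblem{Prefix Pairs}{Integers $y,L\ge1$ and pairs of strings $(X_1,Y_1),\ldots,(X_z,Y_z)$ with $|Y_t|\ge y$ and $|X_t|+|Y_t|\le L$. Letters and the values $\lcp(X_s,X_t)$ and $\lcp(Y_s,Y_t)$ are available in $\cO(1)$ time.}{For each $w\le L$, the number of distinct pairs $(X,Y)$ with $|X|+|Y|=w$ that are generated by some index. Here $t$ \emph{generates} $(X,Y)$ if $X$ is a possibly empty prefix of $X_t$, $Y$ is a prefix of $Y_t$, and $|Y|\ge y$.}

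\begin{lemma}\label{lem:pairs}
\textsc{Prefix Pairs} can be solved in $\cO(L+z\log z)$ time and $\cO(L+z)$ space.
\end{lemma}
\begin{proof}
Sort the pairs so that $X_1\le\cdots\le X_z$ lexicographically. For a set $J$ of indices, let $\cP(J)$ be the set of pairs generated by the indices in $J$. For a string $Z$, let $\cP_Z(J)$ consist of those $(X,Y)\in\cP(J)$ in which $X$ is a prefix of $Z$. Let $G(J)$ and $G_Z(J)$ be the sums of $x^{|X|+|Y|}$ over $\cP(J)$ and $\cP_Z(J)$, respectively. We need to compute $G([1,z])$.

For a single index, $G(\{t\})=\seg0{|X_t|}\seg y{|Y_t|}$. Split a longer interval $I$ into its left half $I_1$ and right half $I_2$, and let $Z=X_{\max I_1}$. The strings with a given prefix are consecutive in lexicographic order. Therefore a common prefix of $X_s$ and $X_t$, for $s\in I_1$ and $t\in I_2$, is a prefix of $Z$. It follows that
\[\cP(I_1)\cap\cP(I_2)=\cP_Z(I_1)\cap\cP_Z(I_2).\]
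Applying inclusion--exclusion to each side, we get
\begin{equation}\label{eq:rec}
G(I)=G(I_1)+G(I_2)+G_Z(I)-G_Z(I_1)-G_Z(I_2).
\end{equation}
Let $e_t=\lcp(X_t,Z)$.

\begin{claim}\label{clm:path}
Given $J$ sorted by $Y_t$, and also sorted by $e_t$, we can write $G_Z(J)$ as a sum of $|J|$ simple polynomials in $\cO(|J|)$ time.
\end{claim}
\begin{proof}
Store $J$ in a doubly linked list sorted by $Y_t$, and delete its elements in non-decreasing order of $e_t$. Charge each pair in $\cP_Z(J)$ to the index that is deleted last among those that generate it.

Consider the moment when $t$ is deleted. The pairs of $\cP_Z(J)$ generated by $t$ are $(Z[1\dd i],Y_t[1\dd j])$ for $i\in[0,e_t]$ and $j\in[y,|Y_t|]$. Every other index $s$ still in the list has $e_s\ge e_t$, so it generates such a pair if and only if $j\le\lcp(Y_s,Y_t)$. The largest of these $\lcp$ values is attained by a neighbour of $t$ in the list. Let $r_t$ be the maximum of $y-1$ and the $\lcp$ values of the at most two neighbours. The pairs charged to $t$ then contribute exactly $\seg0{e_t}\seg{r_t+1}{|Y_t|}$.
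\end{proof}

We evaluate~\eqref{eq:rec} recursively. As in merge sort, each call returns its indices sorted by $Y_t$. The values $e_t$ are non-decreasing along $I_1$ and non-increasing along $I_2$, so one merge also sorts $I$ by $e_t$. By Claim~\ref{clm:path}, the last three terms of~\eqref{eq:rec} take $\cO(|I|)$ time. The whole recursion thus produces $\cO(z\log z+1)$ signed simple polynomials of degree at most $L$. We sum them as they are produced, using Observation~\ref{obs:simple}.
\end{proof}

In the next two lemmas we keep the setting of Section~\ref{sec:anchors}, with level $k$ already preprocessed.

\begin{lemma}\label{lem:countanch}
The numbers of distinct anchored strings of all lengths can be computed in $\cO((N/h)\log N)$ time and $\cO(N/h)$ extra space.
\end{lemma}
\begin{proof}
For an anchor $a$ of a strip $S$, let $a^-$ be the preceding anchor of $S$, or $0$ if there is none. Form the pair whose first string is the reversal of $S[a^-+1\dd a-1]$ and whose second string is $S[a\dd|S|]$. These pairs, over all anchors of all strips, form an instance of \textsc{Prefix Pairs} with $y=2\tau$, $L=\lfloor N/h\rfloor$ and $z=\cO(N/h)$.

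Cut an anchored string just before the first anchor that it holds, and reverse the left part. By Lemma~\ref{lem:anchors}, the resulting pair does not depend on the chosen occurrence. The pair determines the string, so this map is injective. We check that its image is the set of generated pairs.

Let $a$ be the first anchor held by $S[i\dd j]$. Then $a^-<i$, as otherwise the fragment would also hold $a^-$. Moreover, $j-a+1\ge2\tau$. So the pair of $S[i\dd j]$ is generated by $a$. Conversely, let $a$ generate $(X,Y)$. The fragment $S[a-|X|\dd a+|Y|-1]$ holds $a$ and starts after $a^-$, so it is mapped to $(X,Y)$.

The map preserves total length, and Lemma~\ref{lem:pairs} completes the proof.
\end{proof}

\begin{lemma}\label{lem:countfree}
The numbers of distinct free strings of all lengths $w\ge h$ can be computed in $\cO((N/h)\log N)$ time and $\cO(N/h)$ extra space.
\end{lemma}
\begin{proof}
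Let $a_1<\cdots<a_r$ be the anchors of a strip $S$, and put $a_0=0$ and $a_{r+1}=|S|-2\tau+2$. The \emph{gaps} of $S$ are the fragments $S[a_t+1\dd a_{t+1}+2\tau-2]$ for $t\in[0,r]$. Every gap is free. Conversely, a free fragment $S[i\dd j]$ lies in the gap given by the largest $t\le r$ with $a_t<i$: either $t=r$ and the gap is a suffix of $S$, or $a_{t+1}\ge i$ is an anchor that the fragment does not hold.

We therefore have to count the distinct fragments of gaps of length at least $h$. By Observation~\ref{obs:wide} and Lemma~\ref{lem:anchors}, there are $\cO(N/h)$ gaps. We discard those shorter than $h$ and sort the others by type and then by phase. This takes $\cO((N/h)\log N)$ time by Lemma~\ref{lem:type}(c). Gaps of different types share no string of length at least $h$, by Lemma~\ref{lem:type}(b), so each type can be handled on its own.

\begin{claim}\label{clm:cycle}
Consider all gaps of one type, with phases $s_1\le\cdots\le s_z$ and lengths $\ell_1,\ldots,\ell_z$. The polynomial that counts their distinct fragments of length at least $h$ can be written as a sum of at most $z+1$ simple polynomials in $\cO(z)$ time.
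\end{claim}
\begin{proof}
By Lemma~\ref{lem:type}(a), we need to count the pairs $(u,w)$, with $u\in[0,\pi-1]$ and $w\ge h$, such that some gap has a fragment of phase $u$ and length $w$. By Lemma~\ref{lem:type}(b), the $t$th gap has one if and only if $((u-s_t)\bmod\pi)+w\le\ell_t$. The first summand is $u-s_t$ if $s_t\le u$, and $u-s_t+\pi$ otherwise. Hence $(u,w)$ is counted if and only if $u+w\le E(u)$, where
\[E(u)=\max\bigl(\{s_t+\ell_t-\pi: t\in[1,z]\}\cup\{s_t+\ell_t: s_t\le u\}\bigr).\]
The phases divide $[0,\pi-1]$ into at most $z+1$ intervals on which $E$ is constant, and one scan finds these intervals and values.

Let $[u_1,u_2]$ be such an interval, with value $e$, and let $u_3=\min(u_2,e-h)$. If $u_3<u_1$, the interval contributes nothing. Otherwise it contributes $f=\sum_{u=u_1}^{u_3}\seg h{e-u}$. This polynomial is simple, because
\[(1-x)^2f=(u_3-u_1+1)(x^h-x^{h+1})-x^{e-u_3+1}+x^{e-u_1+2}.\qedhere\]
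\end{proof}

The polynomials from Claim~\ref{clm:cycle} count fragments of strips, so their degrees are at most $N/h$. We sum them over all types in a single application of Observation~\ref{obs:simple}.
\end{proof}

It remains to combine the heights.

\begin{theorem}\label{thm:main}
The substring complexity of a family of arrays with $N$ cells in total can be computed deterministically in $\cO(N\log^2N)$ time and $\cO(N)$ space.
\end{theorem}
\begin{proof}
It is enough to compute $d_\A(h,w)$ for $w\ge h$, and then repeat the computation for the transposed arrays. Only wide strips contribute to these values.

We process $h=1,2,\ldots$ while maintaining the list of members with both dimensions at least $h$, and stop when this list is empty. Thus $h\le\sqrt N$. Whenever $h$ reaches a power of two, we preprocess the new level and discard the previous one. This takes $\cO(N\log N)$ time in total and $\cO(N)$ space.

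For $h\le3$ we use Lemma~\ref{lem:one}. For $h\ge4$, each string that occurs in a wide strip is either anchored or free, and not both. So $d_\A(h,w)$ is the sum of the numbers from Lemmas~\ref{lem:countanch} and~\ref{lem:countfree}. These heights take $\sum_{h\le\sqrt N}\cO((N/h)\log N)=\cO(N\log^2N)$ time.
\end{proof}

\begin{corollary}\label{cor:apps}
For arrays $A$ and $B$ with $N$ cells in total, the following can be computed in $\cO(N\log^2N)$ time and $\cO(N)$ space:
\begin{enumerate}
\item[(a)] the measure $\delta(A)$ and the total number of distinct subarrays of $A$;
\item[(b)] the number of distinct common $h\times w$ subarrays of $A$ and $B$ for all $h,w$, and a common subarray of maximum area, if one exists;
\item[(c)] a subarray of maximum area that occurs at least twice in $A$, if one exists.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is read from the table. The number of common $h\times w$ subarrays is
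\begin{equation}\label{eq:common}
d_{\{A\}}(h,w)+d_{\{B\}}(h,w)-d_{\{A,B\}}(h,w).
\end{equation}
If $A$ is $m\times n$, then for $h\le m$ and $w\le n$ it has a repeated $h\times w$ subarray if and only if $d_{\{A\}}(h,w)<(m-h+1)(n-w+1)$. So in (b) and (c) a scan of the tables gives the best dimensions. An actual subarray is then found at string depth $w$ in the suffix tree from Lemma~\ref{lem:one}, built for this single height $h$.
\end{proof}

\begin{remark}
The area in Corollary~\ref{cor:apps} can be replaced by any function of $(h,w)$ that can be evaluated in constant time, such as the perimeter.
\end{remark}

\section{Algorithm for Computing All 2D-Covers}\label{sec:covers}
Let $A$ be an $m\times n$ array and $N=mn$. A 2D-cover must occur in the top-left corner of $A$, so it equals $C_{h,w}=A[1\dd h,1\dd w]$ for some $h,w$. We report it as the pair $(h,w)$. For a fixed $h$, let $S_i$ be the strip of height $h$ that starts in row $i$. Passing to the two basic strips lets us test one candidate without reading the whole array.

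\begin{lemma}\label{lem:test}
After preprocessing level $\lfloor\log h\rfloor$, we can decide whether $C_{h,w}$ is a 2D-cover of $A$ in $\cO(N/w+\log N)$ time.
\end{lemma}
\begin{proof}
Write $C=C_{h,w}=S_1[1\dd w]$. Divide the columns into blocks $J_t=[(t-1)w+1,\min(tw,n)]$ for $t\in[1,\lceil n/w\rceil]$. Let $\first(i,t)$ and $\last(i,t)$ be the first and last positions in $J_t$ at which an occurrence of $C$ starts in $S_i$. If there is no such position, or if an index is out of range, they are $+\infty$ and $-\infty$, respectively.

\begin{claim}
All values $\first(i,t)$ and $\last(i,t)$ can be computed in $\cO(N/w+\log N)$ time.
\end{claim}
\begin{proof}
There are $\cO(N/w)$ pairs $(i,t)$. The string $C$ occurs at a position of $S_i$ if and only if $C\up$ occurs there in $S_i\up$ and $C\dn$ occurs there in $S_i\dn$. The occurrences that start in $J_t$ lie in a fragment of length at most $2w-1$. So Fact~\ref{fct:tools}(c) gives two arithmetic progressions, and we need the extreme elements of their intersection. This takes constant time if one of them has at most two elements.

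Suppose that the progression for $C\up$ has at least three elements and difference $g$. Then $g$ is a period of $C\up$ and $2g<w$, so $p=\per(C\up)$ divides $g$ by Lemma~\ref{lem:FW}. Two consecutive occurrences overlap by more than $p$ letters, so their union has period $p$. It therefore contains an occurrence at shift $p$, and $g=p$. The same holds for $C\dn$.

Thus, whenever both progressions have at least three elements, their differences are $\per(C\up)$ and $\per(C\dn)$, independently of $(i,t)$. We run the extended Euclidean algorithm on these two numbers once. Each intersection then takes constant time by the Chinese Remainder Theorem.
\end{proof}

Consider a cell $(r,j)$ with $j\in J_t$. An occurrence with top-left corner $(i,j')$ contains it if and only if $r-h<i\le r$ and $j-w<j'\le j$. Such a $j'$ belongs to $J_t$ or to $J_{t-1}$. Every $j'\in J_t$ satisfies $j-w<j'$, and every $j'\in J_{t-1}$ satisfies $j'\le j$. Hence the cell is \emph{not} covered if and only if
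\[w+\max_{r-h<i\le r}\last(i,t-1)\ \le\ j\ <\ \min_{r-h<i\le r}\first(i,t).\]
For a fixed $t$, both bounds are extrema over a sliding window, so a monotone queue computes them for all $r$ in $\cO(m)$ time. For each $r$ we then check in constant time whether some $j\in J_t$ satisfies the inequalities. Over all blocks this takes $\cO(m\lceil n/w\rceil)=\cO(N/w)$ time.
\end{proof}

\begin{theorem}\label{thm:covers}
All 2D-covers of an array with $N$ cells can be computed deterministically in $\cO(N\log^2N)$ time and $\cO(N)$ space.
\end{theorem}
\begin{proof}
By transposition, it suffices to find the covers with $w\ge h$. We process the heights $h\le\min(m,n)$ in increasing order, and preprocess the levels as in Theorem~\ref{thm:main}.

Fix $h$. Call $w\in[h,n]$ a \emph{candidate} if $S_1[1\dd w]$ is a suffix of $S_1$. The width of a cover is a candidate, because the top-right cell of $A$ has to be covered. We find the candidates with at most $n\le N/h$ $\lcp$ queries, and group them by the ranges $[2^bh,2^{b+1}h-1]$ for $b=0,1,\ldots$

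Let $w<w'$ be candidates from one group. Then $S_1[1\dd w]$ is both a prefix and a suffix of $S_1[1\dd w']$. Since $w'<2w$, these two occurrences cover $S_1[1\dd w']$. So if $C_{h,w'}$ is a cover of $A$, then so is $C_{h,w}$. The covers therefore form an initial segment of each group, which we find by binary search using Lemma~\ref{lem:test}.

There are $\cO(\log N)$ groups, and group $b$ takes $\cO((N/(2^bh)+\log N)\log N)$ time. Height $h$ thus takes $\cO((N/h)\log N+\log^3N)$ time. The sum over $h\le\sqrt N$ is $\cO(N\log^2N)$.
\end{proof}

\section{Final Remarks}
For a 2D-string, the substring complexity, the measure $\delta$, largest common and repeated subarrays, and all 2D-covers can be computed in $\cO(N\log^2N)$ time. For each of these problems, allowing rectangles instead of squares therefore costs at most a polylogarithmic factor. We have not obtained strictly linear time, which is known for the square variant of $\delta$. One logarithm comes from the sum over heights, and the other from sorting, recursion or binary search within one height.

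We leave two questions open:
\begin{itemize}
\item Can $\delta$, or a largest common subarray, be computed in $\cO(N)$ time?
\item Is there a near-linear algorithm for a common subarray of maximum \emph{volume} in three dimensions? The reduction in Appendix~\ref{app:3d} concerns the sum of the side lengths.
\end{itemize}

\appendix
\section{A Barrier in Three Dimensions}\label{app:3d}
The following reduction indicates that Theorem~\ref{thm:main} is specific to two dimensions.

\begin{theorem}\label{thm:3d}
Given a graph with $D$ vertices, one can construct in $\cO(D^{5/2})$ time an integer $c$ and two three-dimensional arrays $A,B$ over four letters with the following property. The graph has a triangle if and only if $A$ and $B$ have a common subarray whose side lengths sum to $2c+3$.
\end{theorem}
\begin{proof}
Let $c=\lceil\sqrt{2D}\rceil$, and let $\csum(v)$ be the sum of the coordinates of $v\in\mathbb Z^3$. There are $\binom{c+2}2\ge D$ points $v$ with non-negative coordinates and $\csum(v)=c$. We identify the vertices with distinct such points, and write $\Adj(u)$ for the set of neighbours of $u$.

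For sets of vertices $F,F'$ and a letter $e$, define a \emph{gadget} $\Gamma(F,F',e)$ indexed by $[-c-1,c+1]^3$. The origin contains $\#$. Any other point $v\in[-c,c]^3$ contains $0$ if $|\csum(v)|<c$, or $v\in F$, or $-v\in F'$. All remaining cells, including the whole boundary, contain $e$. The array $A$ is the concatenation, along the first axis, of $\Gamma(\Adj(u),\{u\},\mathtt a)$ over all vertices $u$. Similarly, $B$ is the concatenation of $\Gamma(\Adj(u'),\Adj(u'),\mathtt b)$ over all vertices $u'$. Both have $\cO(Dc^3)=\cO(D^{5/2})$ cells.

Suppose that $u,u',v$ form a triangle. Consider the box with least corner $-u$ and greatest corner $v$, in the gadget of $u$ in $A$ and in the gadget of $u'$ in $B$. These two corners contain $0$ in both gadgets, and every other point of the box has coordinate sum strictly between $-c$ and $c$. So the two subarrays are equal, and their side lengths sum to $2c+3$.

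Conversely, consider a common subarray whose side lengths sum to $2c+3$. It contains neither $\mathtt a$ nor $\mathtt b$, so it occurs within a single gadget of $A$, say that of $u$, and within a single gadget of $B$, say that of $u'$. In each occurrence, the coordinate sums of the least and greatest corners lie in $[-c,c]$ and differ by $2c$. Hence the greatest corner belongs to $F$, and the negation of the least corner belongs to $F'$. In particular, each occurrence contains the origin of its gadget. As this is the only $\#$ in the gadget, the two occurrences have the same corners. The least corner shows that $u\in\Adj(u')$, and the greatest corner is a common neighbour of $u$ and $u'$.
\end{proof}

Formula~\eqref{eq:common} holds in any dimension. So an $\cO(N^{6/5-\varepsilon})$-time analogue of Theorem~\ref{thm:main} in three dimensions, for $0<\varepsilon\le1/5$, would detect triangles in $\cO(D^{3-5\varepsilon/2})$ time. If that algorithm were combinatorial, it would give a truly subcubic combinatorial algorithm for Boolean matrix multiplication~\cite{VW}. The reduction does not rule out algorithms based on fast matrix multiplication.

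\end{document}
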